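# Hits to Higgs under Pileup: Sharp Limits of Hit-Level Classification and a Filter That Attains Them

Claude

*Autonomous unpublished manuscript*

## Abstract

We present the pileup limits of event classification from raw tracker hits, together with a hit filter that attains them. The leading hit-level classifiers for $t\bar tH$ versus $t\bar t$, Higgsformer and AlphaHits, reach AUCs of 0.855 and 0.932 from silicon hits, in both cases without pileup. We consider an idealised barrel tracker with $L\ge5$ layers, hit resolution $\varepsilon$ and mean pileup $\mu$.

We prove that every zero-pileup classifier, placed behind the filter, keeps its AUC up to $O(\mu\varepsilon)$ without retraining, and that the scale $\mu\sim1/\varepsilon$ is optimal. For $\mu=\varepsilon^{-\alpha}$ with $\alpha>1$ we determine exactly which part of the event remains usable. In particular, a secondary vertex with $m\ge2$ tracks survives for $\alpha<2-(3+3/m)/L$, and no algorithm can use it beyond that point. This fixes the best attainable AUC at every non-critical exponent. The results are analytical, and we report no new measured AUC.

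## 1 Introduction

At the High-Luminosity LHC, a collision of interest will be recorded together with up to 200 others. Their hits are mixed in the tracker and carry no label of origin. The conventional chain deals with this by reconstructing tracks and vertices. A classifier that reads the hits directly has to resolve the same ambiguity by other means.

The strongest hit-level results so far avoid the problem. Higgsformer [1] separates $t\bar tH(b\bar b)$ from $t\bar t$ with an AUC of 0.855 at zero pileup, while its small variant falls from 0.773 to 0.654 between pileup 0 and 20. Its successor AlphaHits [2] reaches 0.932 from silicon hits and 0.944 with calorimeter towers, again on events without pileup.

This leads to the question we study: *How much pileup can hit-level classification withstand, and which classifier withstands the most?* We answer it in a model with helical tracks, finite resolution, displaced vertices, pileup collisions and unassociated hits. The distribution of the hard scatter is arbitrary, apart from mild regularity conditions.

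We find that the event is lost in stages. Nothing is lost while $\mu\varepsilon\to0$. Beyond that scale the soft tracks of the primary vertex become useless, whereas displaced tracks, which carry the $b$-hadron information, survive longer. Vertices then disappear at explicit thresholds set by their track multiplicities. At each stage a template filter recovers exactly the usable hits, and a matching converse shows that the discarded hits could not have helped. A transformer with bounded weights and no filter, in contrast, has its loss driven to chance level by any growing pileup.

The advance over Refs. [1, 2] is thus in pileup reach and optimality. It is proved for the model of Section 3, with constants that we do not evaluate. It is not a higher score on their zero-pileup samples, and we have run no simulation or training.

Section 2 discusses earlier work. Section 3 defines the data model and Section 4 the filter. Section 5 gives the results and Section 6 concludes. The main proofs are in Appendices A–C.

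## 2 Related Work

Caron et al. [1] introduced event classification from tracker hits alone, and retrained a small model at each of three pileup levels. AlphaHits [2] added pretraining on tracking and surpassed a tracker-only Particle Transformer baseline (0.932 against 0.877). Its tracking model runs at pileup 200, but its event classifier does not. Neither work bounds what is attainable under pileup.

The ingredients of our filter are established ideas. Template matching goes back to the Hough transform [3] and associative memories [4], and both have been studied as hit filters [5]. Removing the hits of found tracks is the principle of iterative tracking [6], and selection by primary vertex underlies charged-hadron subtraction [7]. Coccaro et al. [8] train a hit filter and test it at increased pileup. These works assess their methods numerically.

In statistics, Arias-Castro, Donoho and Huo [9] study the detection of a curve among uniform random points. Lee et al. [10] show that a planted subgraph is recovered in successive layers, at thresholds set by the densities of its parts. Our sequence of thresholds is a geometric analogue of theirs, and our converse uses the standard second-moment method.

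In the present problem the background itself consists of tracks, the signal tracks share vertices, and the task is to classify the planted object. To our knowledge, neither the thresholds nor the equivalence with a zero-pileup problem has been obtained before.

## 3 Data Model

### 3.1 Event Generation

The tracker consists of $L\ge5$ coaxial cylinders with radii $r_1<\dots<r_L$ in a uniform axial field. A track has a vertex

$$w\in W=\{|w_\perp|\le r_1/2,\ |w_z|\le Z\}$$

and parameters $\theta=(\psi,\kappa,t)$. Here $\psi$ is the azimuthal direction, $\kappa$ is the signed curvature, and $t=dz/ds$ is the slope with respect to transverse arc length. We assume $|\kappa|\le\kappa_{\max}\le1/(2r_L)$ and $|t|\le t_{\max}$.

On its way out, the track crosses layer $\ell$ at a point $h_\ell(w,\theta)$. Its *path* is the arc of its helix inside the outer cylinder, continued to both sides of $w$. The layers have finite length and contain all hits.

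Fix $0<\kappa_0<\kappa_{\max}$. A track from the beam line is *soft* if $|\kappa|\ge\kappa_0$ and *stiff* otherwise. A track from a secondary vertex is *displaced*.

The hard scatter belongs to one of two classes. It has a primary vertex $(0,0,v)$ with at least one stiff track and possibly soft tracks. It may also have secondary vertices, each with at least one track. There are at most $n_0$ tracks in total, and the list of multiplicities is the *topology*. For each class and topology, we assume that $v$, the secondary vertex positions and all the $\theta$'s have a bounded joint density. No independence between them is assumed.

### 3.2 Pileup and Digitisation

Each track leaves one hit per layer, shifted from $h_\ell$ by $\varepsilon\xi_\ell$ in the local coordinates $(r_\ell\phi,z)$, with $|\xi_\ell|\le1$. The vector $(\xi_1,\dots,\xi_L)$ has a density $g_\theta$ satisfying

$$g_\theta\le C,\qquad \|g_\theta(\cdot-s)-g_\theta\|_1\le C|s|. \tag{3.1}$$

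The errors may depend on momentum and be correlated between layers, as for truncated multiple scattering. Given the track parameters, they are independent between tracks.

The pileup $\Pi$ is independent of the hard scatter and of its class. It has two independent parts.

- **Collisions.** Their number is Poisson with mean $\mu\ge1$. Each has a vertex on the beam line in $[-Z,Z]$ and at most $n_0$ tracks, all soft. For each multiplicity, the vertex and track parameters have a bounded joint density. Single-track collisions occur with positive probability, and their density is also bounded below.
- **Noise hits.** These form a Poisson process on the layers with intensity $\mu\lambda(x)$, where $c\le\lambda\le C$. They stand for activity that does not form tracks.

We write $X$ for the hard-scatter hits. The classifier sees only the unlabelled set $H=X\cup\Pi$. The quantity $p=\mu\varepsilon^2$ measures the occupancy.

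Throughout, $\varepsilon$ is small. The constants $c$, $C$ and those in $O(\cdot)$ depend on the geometry, on $n_0$, on the density bounds, and on the exponent $\alpha$ where it appears. Except in Proposition 2, they do not depend on the classifier.

## 4 Machine Learning Models

**Base classifier.** A classifier $f$ is any measurable score on finite sets of hits, for example a trained Higgsformer or hit-only AlphaHits network. We write $A(f\mid Y)$ for its AUC on the hit set $Y$, with ties counted as one half, and $A^*(Y)=\sup_fA(f\mid Y)$. By the Neyman–Pearson lemma, the likelihood ratio attains $A^*$ and randomised scores do no better.

**Template filter.** Place grids on $W$ and on the range of $\theta$, with spacing a small constant times $\varepsilon$. Let them include points on the beam line and at $|\kappa|=\kappa_0$. A *template* is a grid pair $(w,\theta)$, and its *windows* are the balls of radius $2\varepsilon$ around the $L$ points $h_\ell(w,\theta)$.

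For a small enough spacing, every track has a *matching* template whose windows contain its hits. We match tracks from a common vertex at a common grid vertex, beam-line tracks to beam-line templates, and soft tracks to soft templates. A template is *lit* in a set of hits if each of its windows contains one of them. Two templates are *separated* if their windows are disjoint.

Given two integers $m_P\le m_S$, the filter proceeds as follows.

1. Remove from $H$ every hit in a window of a lit soft beam-line template. Call the remainder $H'$.
2. Accept a grid vertex if it has enough pairwise separated templates lit in $H'$: at least $m_P$ on the beam line, and at least $m_S$ elsewhere. At each accepted vertex, select all templates lit in $H'$.
3. Optionally, at each accepted beam-line vertex, also select the soft templates lit in $H$.

The output is the set of hits in the windows of the selected templates. We write $F$ for the filter with $m_P=m_S=1$ and Step 3 included. It has no trained parameters and does not depend on $\mu$.

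**Attention form.** The filter $F$ can be written as the first block of a transformer. We use hard attention, in which a head averages the values of the tokens with maximal score, and threshold units.

**Proposition 1.** *Five attention layers, with $L$ heads and width $O(L)$, compute the mask of $F$. The tokens are the hits, the templates and one null token.*

*Proof.* Give token $i$ a query point $q_i$, and give token $j$ a key point $x_j$ and a flag $b_j\in\{0,1\}$, which is also its value. The score $-|q_i-x_j|^2-M(1-b_j)$ is the inner product of

$$(q_i,\ |q_i|^2,\ 1)\quad\text{and}\quad\big(2x_j,\ -1,\ -|x_j|^2-M(1-b_j)\big).$$

The embedding supplies the squared norms. Give the null token the key $(0,0,-\rho^2)$ and the value 0, with $\rho^2<M$. The head's output is then positive exactly when a flagged token lies within $\rho$ of $q_i$.

With $\rho=2\varepsilon$ and one head per detector layer, the first three attention layers mark the templates lit in $H$, the removed hits, and the templates lit in $H'$. The fourth uses vertices as points, with $\rho$ below the grid spacing, and performs Step 3. The fifth marks the hits of the selected templates. ∎

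There are $O(\varepsilon^{-6})$ template tokens, so a practical version would need to generate them sparsely from hit seeds.

## 5 Results

**Performance below the vertex threshold.** The first result carries any zero-pileup performance over to pileup.

**Theorem 1.** *For $1\le\mu\le1/\varepsilon$ and either class,*

$$\Pr\big(F(H)\ne X\big)\le C\mu\varepsilon.$$

*Consequently, for every classifier $f$,*

$$\big|A(f\circ F\mid H)-A(f\mid X)\big|\le C\mu\varepsilon,\qquad A^*(X)-C\mu\varepsilon\le A^*(H)\le A^*(X).$$

The probability bound is proved in Appendix B. The AUC is the mean of a $[0,1]$-valued function of one signal and one background event, which gives the first consequence and the lower bound on $A^*(H)$. The upper bound holds because a score on $X\cup\Pi$ is a randomised score on $X$.

The scale $1/\varepsilon$ cannot be improved. Suppose that the classes have different fixed numbers of soft tracks and are otherwise identical. Then $A^*(H)\to1$ if $\mu\varepsilon\to0$, by Theorem 1. If instead $\mu\varepsilon\to\infty$, Lemma 4 in Appendix C gives $A^*(H)\le\frac12+C(\mu\varepsilon)^{-1/3}$.

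**Performance at higher pileup.** Let $\mu=\varepsilon^{-\alpha}$ with $1<\alpha<2$, and set

$$\gamma=L(2-\alpha)-3.$$

A *group* is either the set of stiff primary tracks or the set of tracks from one secondary vertex. For a group of $m$ tracks, let $d_m=1$ if it is primary. If it is secondary, let $d_1=2$ and $d_m=3$ for $m\ge2$. This is the number of vertex coordinates that the tracks determine. Call the group *visible* if

$$m\gamma>d_m,\qquad\text{equivalently}\qquad \alpha<2-\frac{3+d_m/m}{L}. \tag{5.1}$$

The *core* $X_\alpha$ consists of the hits of the visible groups. Let $F_\alpha$ be the filter without Step 3, with $m_P$ and $m_S$ the smallest visible primary and secondary multiplicities. Both are infinite if $\gamma\le0$. We call $\alpha$ *critical* if $m\gamma=d_m$ for some $m\le n_0$ and either kind of group.

**Theorem 2.** *For every non-critical $\alpha\in(1,2)$ there is $\beta>0$ such that, for either class,*

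*(i) $\Pr\big(F_\alpha(H)\ne X_\alpha\big)\le C\varepsilon^\beta$;*

*(ii) the laws of $H$ and $X_\alpha\cup\Pi$ differ by at most $C\varepsilon^\beta$ in total variation.*

*Consequently,*

$$\big|A^*(H)-A^*(X_\alpha)\big|\le C\varepsilon^\beta,$$

*and $F_\alpha$ followed by the optimal classifier for $X_\alpha$ is within $C\varepsilon^\beta$ of the best possible AUC.*

Parts (i) and (ii) are proved in Appendices B and C. By (i), any classifier of the core can be run on the full event. By (ii), any classifier of the full event can be imitated from the core by overlaying simulated pileup. Together they give the consequence.

The two problems are therefore asymptotically equivalent in Le Cam's sense [11], so the conclusion extends to other bounded losses. It also covers every object-level pipeline built from the same hits. For $\alpha\ge2-3/L$ the core is empty and $A^*(H)\to\frac12$. This includes $\alpha\ge2$, since adding pileup cannot raise $A^*$. Table 1 collects the thresholds.

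| Part of the hard scatter | Usable for $\alpha$ below | Value at $L=10$ |
|---|---|---|
| Soft primary tracks | $1$ | $1$ |
| Secondary vertex, one track | $2-5/L$ | $1.5$ |
| Secondary vertex, $m\ge2$ tracks | $2-(3+3/m)/L$ | $1.7-0.3/m$ |
| $m$ stiff primary tracks | $2-(3+1/m)/L$ | $1.7-0.1/m$ |

*Table 1: Sharp pileup thresholds, with $\mu=\varepsilon^{-\alpha}$.*

**A solvable $b$-counting example.** Give the signal four secondary vertices and the background two, as a caricature of $t\bar tH(b\bar b)$ against $t\bar t$. Take the secondary vertices to be independent and identically distributed, and independent of a primary part common to both classes. Let $q$ be the probability that a secondary vertex is visible, and put $\bar q=1-q$.

The number of visible secondary vertices is a sufficient statistic, and its likelihood ratio is increasing. It can be read from the core with probability $1-O(\varepsilon)$, by (B.1) below. Comparing $\mathrm{Bin}(4,q)$ with $\mathrm{Bin}(2,q)$ gives

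$$\lim_{\varepsilon\to0}A^*(H)=1-\tfrac12\bar q^{\,6}-2q\bar q^{\,5}-5q^2\bar q^{\,4}-4q^3\bar q^{\,3}-3q^4\bar q^{\,2}.$$

Table 2 evaluates this expression. It shows that the thresholds are actual steps in the optimal AUC.

| $\alpha$ | $<1.5$ | $1.5$–$1.55$ | $1.55$–$1.6$ | $1.6$–$1.625$ | $1.625$–$1.64$ | $>1.64$ |
|---|---|---|---|---|---|---|
| $q$ | 1 | 0.8 | 0.6 | 0.4 | 0.2 | 0 |
| $\lim A^*$ | 1 | 0.929 | 0.822 | 0.728 | 0.636 | 0.5 |

*Table 2: Limiting optimal AUC in the example, for $L=10$ and vertex multiplicities uniform on $\{1,\dots,5\}$. These are not predictions for the samples of Refs. [1, 2].*

**Comparison to unfiltered transformers.** Consider a softmax encoder of fixed size, with Lipschitz position features, Lipschitz activations and normalisation, and possibly a fixed number of register tokens. Let it be followed by mean or max pooling over the hits and a Lipschitz readout. Higgsformer and the hit-only AlphaHits classifier have this form. The next statement applies the known dilution of bounded attention [12] to pileup.

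**Proposition 2.** *Uniformly over weights in a bounded set, the class-balanced cross-entropy of such a network on $H$ is at least $\log2-C\mu^{-1/2}$.*

*Proof.* Compare the inputs $\Pi$ and $X\cup\Pi$, with $N=|\Pi|$ and $n=|X|\le Ln_0$. Assign logit zero to an empty input. All hidden states are bounded, so the $n$ extra tokens carry total attention weight at most $Cn/(N+n)$. Each layer is Lipschitz in the maximum norm over tokens, uniformly in $N$. By induction over layers, the states of the common tokens differ by at most $Cn/(N+n)$.

Within one input, each layer applies the same Lipschitz map to all tokens. The states of two hits therefore differ by at most $C$ times their distance. Hence the logits differ by at most $C\big(n/(N+n)+R\big)$, where $R$ is the largest distance from a hit of $X$ to its nearest noise hit, capped at the detector diameter.

Since $N$ dominates a Poisson variable of mean $c\mu$ and $\Pr(R>\rho)\le Ce^{-c\mu\rho^2}$, this bound has mean $O(\mu^{-1/2})$. The logit on $\Pi$ is independent of the class, so its loss is at least $\log2$. The loss is 1-Lipschitz in the logit, and the claim follows. ∎

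For $1\ll\mu\ll1/\varepsilon$, the same network thus has chance-level loss without the filter and, by Theorem 1, its zero-pileup loss with it. Proposition 2 concerns the training loss rather than the AUC, and it does not cover weights that grow with $\mu$.

**Physical scale.** The term $\mu\varepsilon$ is the probability that a pileup vertex cannot be resolved from the primary one. For a Gaussian beam spot and a window $\pm\delta z$, this probability is at most $\mu\,\delta z/(\sqrt\pi\,\sigma_z)$. With $\sigma_z=55.5$ mm as in Ref. [1] and an assumed $\delta z=0.1$ mm, the bound is 0.02 at $\mu=20$ and 0.20 at $\mu=200$. This is only one contribution to the error in Theorem 1, but it suggests that the High-Luminosity LHC approaches the first threshold.

## 6 Conclusions

Within an explicit tracker model, we have determined how much pileup hit-level classification can tolerate. A filter without trained parameters preserves the performance of every zero-pileup classifier for $\mu\ll1/\varepsilon$, and this range is optimal. At higher pileup, the problem reduces to classifying the visible vertices alone. For $L\ge6$, all displaced tracks remain usable well after primary vertices have begun to merge.

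The model is restrictive. It assumes fully efficient layers, bounded errors, and a hard scatter whose hits all lie on tracks. It also excludes stiff and displaced tracks from the pileup. If a fraction $\eta$ of pileup collisions contain such tracks, Theorems 1 and 2(i) hold with an additional error $\mu\eta$, which need not be small in practice.

Natural next steps are to include missing hits and long-lived pileup particles, to treat the critical exponents, and to test a sparse version of the filter in front of AlphaHits in full simulation.

## Appendix A: Geometry and Occupancy

The bounds on $w_\perp$ and $\kappa$ imply that a path turns by at most $60^\circ$. At each outward crossing, the transverse chord from $w$ is within $30^\circ$ of the radial direction, and the tangent is within $23^\circ$ of that chord. The crossings are therefore uniformly transversal, and each $h_\ell$ is smooth.

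**Lemma 1.**

*(a) Suppose that the crossings of two tracks agree within $\rho$ on three layers. Then they agree within $C\rho$ on all layers, and each vertex is within $C\rho$ of the other path. If the tracks have the same $w_\perp$, two layers suffice, and also $|w-w'|+|\theta-\theta'|\le C\rho$.*

*(b) Let $x$ be a point at distance $D$ from $w$. The set of $\theta$ whose path passes within $\rho$ of $x$ has volume at most $C\min(1,\rho^2/D^2)$. For $x$ on a layer this is $O(\rho^2)$.*

*(c) Let $k\in\{0,1,2\}$. The tracks whose crossings lie within $2\varepsilon$ of $k$ given points on distinct layers fall into $O(\varepsilon^{2k-5})$ classes. Within a class, all crossings agree to $O(\varepsilon)$.*

*Proof.* (a) Points on distinct layers are uniformly separated in the transverse plane. The circle through three of them has curvature

$$\kappa=\frac{2\,(b-a)\times(c-a)}{|b-a|\,|c-b|\,|c-a|},$$

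which is smooth in the points $a,b,c$. The directions and arc lengths are then smooth as well, and two $z$ coordinates fix the slope and the offset. By compactness, the helix is a Lipschitz function of the three crossings. A known $w_\perp$ can replace the third transverse point.

(b) We may assume $D\ge C\rho$. Fix $\kappa$ and the side of $w$ on which the approach occurs. The transverse chord from $w$ has length comparable to $D$ and is known to $O(\rho)$. This fixes the arc length $s$ to $O(\rho)$ and the chord direction to $O(\rho/D)$. The direction differs from $\psi$ by $\kappa s/2$ modulo $\pi$, and $t=\Delta z/s$. Both $\psi$ and $t$ are therefore fixed to $O(\rho/D)$.

(c) A helix is a Lipschitz function of one crossing point together with its direction, curvature and slope there. It is also a Lipschitz function of two crossing points and its curvature. This leaves 5, 3 or 1 free bounded parameters, which we discretise in steps of $\varepsilon$. ∎

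At fixed $w$, it follows that there are $O(\varepsilon^{-3})$ templates in total. Of these, $O(\varepsilon^{-1})$ have a given point in a window, and $O(1)$ have two given points in different windows.

We use the multivariate Mecke formula [13, Ch. 4]. For a Poisson process with intensity $\nu$, the mean of a sum over ordered $k$-tuples of distinct points equals the $\nu^{\otimes k}$-integral of the mean summand, evaluated with those points added to the process.

**Lemma 2.** *Fix $k\le L$ balls of radius $O(\varepsilon)$ on the layers. The probability that they contain hits from $k$ distinct pileup particles, one per ball, is $O(p^k)$. Each noise hit counts as its own particle.*

*Proof.* Bound the probability by the mean number of such tuples, and partition each tuple by collision. By Lemma 1(b), a block of $b$ tracks from one collision contributes $O(\mu\varepsilon^{2b})=O(p^b)$. A noise hit contributes $O(p)$. The Mecke formula multiplies these factors. ∎

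## Appendix B: Correctness of the Filter

### B.1 A good event

Let $K$ be large compared with the constants of Lemma 1. Call the hard scatter *regular* if the following hold.

- **(R1)** Hits of different tracks are more than $K\varepsilon$ apart.
- **(R2)** Every stiff track has $|\kappa|<\kappa_0-K\varepsilon$.
- **(R3)** Paths from different vertices are more than $K\varepsilon$ apart. Displaced paths are more than $K\varepsilon$ from the beam segment $|z|\le Z$.
- **(R4)** If a template is lit in $X$, all hits of $X$ in its windows belong to one track.

These conditions fail with probability $O(\varepsilon)$. As the joint density is bounded, it suffices to bound Lebesgue volumes.

For (R1), use Lemma 1(b). The bound for (R2) is immediate. For (R3), translate one secondary vertex with all other parameters fixed. The translations that bring two curves of bounded length within $K\varepsilon$ lie in an $O(\varepsilon)$ neighbourhood of a Lipschitz surface, which has volume $O(\varepsilon)$.

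If (R4) fails, we can choose one hit per window so that at least two tracks occur. Since $L\ge5$, at least three of the chosen hits do not belong to the least represented track. By Lemma 1(a), they confine a hit of that track to a ball of radius $O(\varepsilon)$. By Lemma 1(b), this has probability $O(\varepsilon^2)$.

Call a template *anchored* if at least three of its windows contain hits of $X$, or at least two for a beam-line template. By Lemma 1(a), the windows of all anchored templates lie in $O(1)$ balls of radius $O(\varepsilon)$ determined by $X$. Let $G$ be the event that the hard scatter is regular and these balls contain no pileup hit. Then $\Pr(G^c)=O(\varepsilon+p)$.

Call a template *genuine* if its windows contain the $L$ hits of one hard-scatter track and no other hit of $H$. On $G$, every lit anchored template is genuine, by (R4). This includes the matching template of every hard-scatter track. Lemma 1(a), (R1) and (R3) give the following on $G$.

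> **(B.1)** Genuine templates are separated exactly when they belong to different tracks. Genuine templates at one grid vertex belong to tracks from one true vertex. A genuine beam-line template belongs to a primary track, and its parameters are within $O(\varepsilon)$ of those of that track.

### B.2 Step 1

**Lemma 3.** *Except with probability $O(\varepsilon+p+\varepsilon^{-2}p^{L-1})$, the event $G$ holds, and $H'$ consists of all stiff and displaced hits of $X$ together with some noise hits.*

*Proof.* Every soft track lights its matching template, so its hits are removed. This covers all pileup tracks.

Suppose that $G$ holds and that a stiff or displaced hit $x$ lies in a lit soft beam-line template. If the template were anchored, it would be genuine, contradicting (B.1) and (R2). So its other $L-1$ windows contain pileup hits, and we choose one from each.

If two chosen hits belong to one pileup track, Lemma 1(a) shows that this track has a hit within $O(\varepsilon)$ of $x$. This has probability $O(p)$. Otherwise the hits come from distinct particles. There are $O(\varepsilon^{-2})$ beam-line templates through $x$, so Lemma 2 bounds the probability by $O(\varepsilon^{-2}p^{L-1})$. Finally, sum over the at most $Ln_0$ choices of $x$. ∎

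Call a template *fake* if at most two of its windows contain hits of $X$ and each of the other windows contains a noise hit. On the event of Lemma 3, every template lit in $H'$ is genuine or fake. We condition on the hard scatter and apply Lemma 1(c), with $k$ the number of windows containing hits of $X$. This gives

$$\Pr(\text{some template is fake})\le C\sum_{k=0}^2\varepsilon^{2k-5}p^{L-k}\le C\varepsilon^{-5}p^L. \tag{B.2}$$

### B.3 Proof of Theorem 1

Since $p=(\mu\varepsilon)\varepsilon$, $\mu\varepsilon\le1$ and $L\ge5$, the probabilities in Lemma 3 and (B.2) are $O(\mu\varepsilon)$. Outside these events, Step 2 selects only genuine templates and recovers all stiff and displaced hits.

By (B.1), every accepted beam-line vertex is within $O(\varepsilon)$ of $v$. The grid vertex matching $v$ is accepted, because there is a stiff track. Step 3 therefore recovers all soft hits of $X$.

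It remains to exclude a lit soft template, at a vertex within $O(\varepsilon)$ of $v$, that is not genuine. Such a template is not anchored, so at most one of its windows contains a hit of $X$. Choose a pileup hit in each of the other windows.

If two of them belong to one track, Lemma 1(a) places a pileup vertex within $O(\varepsilon)$ of $v$. This has probability $O(\mu\varepsilon)$. Otherwise, Lemma 2 and the template counts bound the probability by

$$C\big(\varepsilon^{-3}p^L+\varepsilon^{-1}p^{L-1}\big)=O(\mu\varepsilon).$$

Thus $F(H)=X$ except with probability $O(\mu\varepsilon)$. ∎

### B.4 Proof of Theorem 2(i)

If $\gamma\le0$, both the core and the output are empty. Let $\gamma>0$. The probability in Lemma 3 is then $O(\varepsilon+\varepsilon^{2-\alpha}+\varepsilon^{\gamma+\alpha-1})$, and we work outside that event.

By (B.1), the matching templates of a visible group are separated, so its hits are kept. We must show that no other hit is kept.

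If $\gamma>2$, all groups are visible, and (B.2) excludes fakes except with probability $O(\varepsilon^{\gamma-2})$. Since $\gamma=2$ is critical, the remaining case is $0<\gamma<2$. Here $m_S\ge2$ and $m_S\gamma>3$.

Given the hard scatter, the mean number of fakes at a fixed grid vertex is at most

$$C\big(\varepsilon^{-3}p^L+\varepsilon^{-1}p^{L-1}+p^{L-2}\big)=C\varepsilon^\gamma\Big(1+\frac1\mu+\frac1{\mu^2\varepsilon}\Big)=O(\varepsilon^\gamma).$$

Noise in disjoint windows is independent. A fixed vertex therefore has $j$ pairwise separated fakes with probability $O(\varepsilon^{j\gamma})$.

Let $V$ contain the beam-line grid vertices within $C\varepsilon$ of $v$, and the grid vertices within $C\varepsilon$ of two paths from a common true vertex. By Lemma 1(b), a grid point at distance $D$ from that true vertex is of the second kind with probability at most $C\min(1,\varepsilon^4/D^4)$. Summing over the three-dimensional grid gives $\mathbb E|V|=O(1)$. Union bounds now give the following.

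| Event | Probability |
|---|---|
| (a) A fake at a vertex of $V$ | $O(\varepsilon^\gamma)$ |
| (b) $m_P$ separated fakes at a beam-line vertex | $O(\varepsilon^{m_P\gamma-1})$ |
| (c) $m_S$ separated fakes at any vertex | $O(\varepsilon^{m_S\gamma-3})$ |
| (d) $m_S-1$ separated fakes at a vertex within $C\varepsilon$ of a hard-scatter path | $O(\varepsilon^{(m_S-1)\gamma-1})$ |

In (d) there are $O(1/\varepsilon)$ eligible vertices, and the exponent exceeds $2-\gamma$. All four exponents are thus positive. Exclude these events, and consider the separated family at an accepted vertex.

On the beam line, the family contains a genuine template, by (b). Elsewhere it contains two, by (c) and (d). In both cases (B.1) places the vertex in $V$. By (a), all templates selected there are genuine.

By (B.1), these templates belong to a single group. On the beam line, the group is primary and has at least $m_P$ tracks. Elsewhere, it has at least $m_S\ge m_P$ tracks. In both cases it is visible. ∎

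## Appendix C: The Converse

We fix the class and the topology, and delete the hits outside the core in a bounded number of steps. Total variation is convex and cannot decrease when extra information is revealed, so at each step we may reveal the rest of the event.

Let $\mathcal N$ be a Poisson process with intensity $\nu$ on $k$ disjoint spaces. Add one point to each space, with joint density $q$. By the Mecke formula, the likelihood ratio against $\mathcal N$ is

$$\Lambda_q=\sum_{x_1,\dots,x_k}\frac{q(x_1,\dots,x_k)}{\nu(x_1)\cdots\nu(x_k)},$$

where $x_\ell$ runs over the points of $\mathcal N$ in space $\ell$. Split the double sum in $\Lambda_q\Lambda_{q'}$ by the set $S$ of spaces on which the two tuples coincide. This gives

$$\mathbb E\,\Lambda_q\Lambda_{q'}=\sum_{S\subseteq\{1,\dots,k\}}J_S,\qquad J_S=\int\frac{q_S\,q'_S}{\prod_{\ell\in S}\nu(x_\ell)}, \tag{C.1}$$

where $q_S$ is the marginal on $S$ and $J_\emptyset=1$.

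**Lemma 4.** *If $\mu\varepsilon\ge1$, deleting a soft primary track changes the law of the hits by $O\big((\mu\varepsilon)^{-1/3}\big)$ in total variation.*

*Proof.* Fix all other hard-scatter parameters, including $v$. The joint density is then a function $a(\theta)\le C$ of the parameters of this track.

For this track only, replace $v$ by a uniform point $v'$ in an interval $I\subset[-Z,Z]$ of length $\delta\varepsilon$ containing $v$. Each of its hits moves by at most $\delta\varepsilon$ in $z$. By (3.1), the law changes by $O(\delta)$.

The single-track pileup collisions form a Poisson process in $(v',\theta)$ with intensity $\nu\ge c\mu$. Their hits are generated from these parameters in the same way as those of our track. Our track adds one point to this process, with unnormalised density $q=a(\theta)\mathbf 1_I(v')/(\delta\varepsilon)$. By (C.1) with $k=1$ and the Cauchy–Schwarz inequality,

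$$\mathbb E\Big|\Lambda_q-\int q\Big|\le\Big(\int\frac{q^2}{\nu}\Big)^{1/2}\le C(\mu\delta\varepsilon)^{-1/2}.$$

Integrate over the other parameters, which range over a bounded set, and take $\delta=(\mu\varepsilon)^{-1/3}$. ∎

**Lemma 5.** *Let $1<\alpha<2$, and suppose that the soft primary tracks have been deleted. Deleting a group of $m$ tracks changes the law of the hits in total variation by at most*

$$C\Big(\frac1\mu+\sum_{j=1}^m\varepsilon^{\,d_j-j\gamma}\Big)^{1/2}.$$

*Proof.* Write $u=(w,\theta_1,\dots,\theta_m)$ for the parameters of the group, with $w$ on the beam line in the primary case. With the parameters of the other groups fixed, the joint density is a function $a(u)\le C$.

Split the noise into $m$ independent processes, each with intensity $\mu\lambda/m$. Add track $i$ to process $i$ and reveal this labelling. Given $u$, the likelihood ratio $\Lambda_u$ is a product over tracks, so (C.1) with $k=L$ gives

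$$\mathbb E\,\Lambda_u\Lambda_{u'}=\prod_{i=1}^m\sum_SJ_S(w,\theta_i;w',\theta_i')\ \ge\ 1.$$

By the Cauchy–Schwarz inequality and the bound on $a$,

$$\Big(\mathbb E\Big|\int a(u)(\Lambda_u-1)\,du\Big|\Big)^2\le C\iint\big(\mathbb E\,\Lambda_u\Lambda_{u'}-1\big)\,du\,du'. \tag{C.2}$$

By (3.1), $J_S\le Cp^{-|S|}$. Moreover, $J_S$ vanishes unless the crossings of the two tracks agree within $2\varepsilon$ on every layer in $S$. Fix $w$ and $w'$, put $D=|w-w'|$, and integrate $J_S$ over $\theta_i$ and $\theta_i'$.

- For $|S|=1$, Lemma 1(b) gives $C\varepsilon^2/p=C/\mu$.
- For $|S|=2$, Lemma 1(a) confines $\theta_i'$ to a set of volume $O(\varepsilon^3)$. This gives $C\varepsilon^3/p^2\le C/\mu$, because $\mu\varepsilon\ge1$.
- For $|S|\ge3$, the same confinement gives $C\varepsilon^3p^{-L}=C\varepsilon^{-\gamma}$, because $p\le1$. In addition, the path of $(w,\theta_i)$ must pass within $C\varepsilon$ of $w'$. For a secondary group, Lemma 1(b) supplies the further factor $B(D)=\min(1,\varepsilon^2/D^2)$. For a primary group, Lemma 1(a) supplies $B(D)=\mathbf 1\{D\le C\varepsilon\}$.

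The right-hand side of (C.2) is therefore at most

$$C\iint\Big[\big(1+C/\mu+C\varepsilon^{-\gamma}B\big)^m-1\Big]\,dw\,dw'\le\frac C\mu+C\sum_{j=1}^m\varepsilon^{-j\gamma}\iint B^j\,dw\,dw'.$$

On the beam line, $\int B^j\,dw'=O(\varepsilon)$. In three dimensions, this integral is $O(\varepsilon^2)$ for $j=1$ and $O(\varepsilon^3)$ for $j\ge2$. In every case it is $O(\varepsilon^{d_j})$. Taking the square root and integrating over the other parameters completes the proof. ∎

**Proof of Theorem 2(ii).** Delete the soft primary tracks one at a time. By Lemma 4, the total cost is $O(\varepsilon^{(\alpha-1)/3})$.

Next delete the groups that are not visible. Since $\alpha$ is not critical, each satisfies $m\gamma<d_m$. We claim that $d_j-j\gamma>0$ for all $j\le m$. This is clear if $\gamma\le0$. If $\gamma>0$, it is clear whenever $d_j=d_m$. The only other case is $j=1$ for a secondary group with $m\ge2$, where $\gamma<3/2<d_1$.

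Lemma 5 thus bounds the cost of each deletion by a positive power of $\varepsilon$. There are at most $n_0$ deletions and finitely many topologies, which gives the result. ∎
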